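# The dispersion of nearest-neighbor decoding by counting volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarlett, Tan and Durisi found the second-order coding rate of random Gaussian codebooks under nearest-neighbor decoding, with non-Gaussian noise and with interference. We give one short proof of all their expansions, in both directions and with the same $O(\log n)$ remainder. An elementary volume inequality bounds the error probability above and below by the distribution function of the ratio $|\text{output}|/|\text{noise}|$. The only other tool is the classical scalar Berry–Esseen theorem. A separate final section sharpens the remainder to $\frac12\log n+O(1)$.

## 1. The theorem and its history

### 1.1 Statement

Logarithms are natural, $|\cdot|$ is the Euclidean norm, $\Phi$ is the standard normal distribution function, and $Q=1-\Phi$.

Fix $K\ge1$ and powers $P=P_1,P_2,\dots,P_K>0$. Each sender $j$ draws its codewords independently from one of two laws on $\mathbb R^n$:

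- the *shell* law, uniform on the sphere of radius $\sqrt{nP_j}$, in which case we put $\kappa_j=0$;
- the *i.i.d.* law $\mathcal N(0,P_jI_n)$, in which case we put $\kappa_j=1$.

Sender 1 has $M$ codewords and a uniformly distributed message. Its receiver observes
$$Y=X_1+N,\qquad N=Z+X_2+\dots+X_K,$$
where $X_j$ is the codeword transmitted by sender $j$. The codebooks, the messages and $Z$ are independent. The coordinates of $Z$ are i.i.d., not necessarily centered, and satisfy
$$\mathbb E Z_1^2=1,\qquad \mathbb E Z_1^4=\xi,\qquad \mathbb E Z_1^6<\infty .$$

The receiver outputs the index of a codeword of sender 1 nearest to $Y$, breaking ties arbitrarily. Let $p_e(M)$ be its error probability, averaged over everything including the codebooks. For $0<\varepsilon<1$, let $M^*(n,\varepsilon)$ be the largest $M$ with $p_e(M)\le\varepsilon$.

Put $s=1+P_2+\dots+P_K$, $\gamma=P/s$ and $C=\frac12\log(1+\gamma)$, and define
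$$v=\xi-1+4(s-1)+2\sum_{j\ge2}\kappa_jP_j^2+4\sum_{2\le i<j}P_iP_j,\qquad
V=\frac{s^2(2\kappa_1P^2+4Ps)+P^2v}{4s^2(s+P)^2}>0 .$$
Implied constants may depend on the powers, $K$, $\varepsilon$ and the law of $Z_1$, but never on $n$ or $M$.

**Theorem 1.** *For every $\varepsilon\in(0,1)$,*
$$\log M^*(n,\varepsilon)=nC-\sqrt{nV}\,Q^{-1}(\varepsilon)+O(\log n).$$

This contains both theorems of Scarlett, Tan and Durisi [1].

- **One sender.** Here $s=1$ and $v=\xi-1$. We get the two dispersions of the main theorem, [1, Theorem 1]:
$$V_{\rm shell}(P,\xi)=\frac{P^2(\xi-1)+4P}{4(P+1)^2},\qquad V_{\rm iid}(P,\xi)=\frac{P^2(\xi+1)+4P}{4(P+1)^2}.$$
- **All senders use shell codes.** We get the shell dispersion of [1, Theorem 2]:
$$V=\frac{P^2\bigl(\xi-1+4(s-1)\bigr)+4Ps^3+4P^2\sum_{2\le i<j}P_iP_j}{4s^2(s+P)^2}.$$
- **All senders use i.i.d. codes.** Here $v=s^2(\xi'-1)$ with $\xi'=\bigl(3(s-1)^2+6(s-1)+\xi\bigr)/s^2$. Hence $V=V_{\rm iid}(\gamma,\xi')$, the other half of [1, Theorem 2].

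### 1.2 Previous work

Lapidoth [2] found the first-order term. For Gaussian noise, the optimal second-order term is due to Hayashi [3] and to Polyanskiy, Poor and Verdú [4]. Tan and Tomamichel [5] showed that shell codes then achieve the third-order term $\frac12\log n$.

For non-Gaussian noise, the simplest proof I know is the original one [1]. It has four components.

1. Achievability uses a mismatched information density. For shell codes it needs a tail estimate imported from [5] or [6].
2. The converse uses the exact random-coding formula, three typical sets, and a lower bound on the pairwise error probability.
3. That lower bound is proved twice. The shell case uses the explicit density of a coordinate on the sphere. The i.i.d. case uses the Bahadur–Rao theorem and the Legendre transform for a noncentral $\chi^2$ law.
4. The normal approximation for shell codes uses a Berry–Esseen theorem for nonlinear functions of random vectors.

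Later extensions to joint source-channel coding [7] and broadcast channels [8] work with the same mismatched information density.

### 1.3 What is new

The main contribution is the proof. Proposition 3 below replaces components 1–3. It is a pair of nonasymptotic bounds, valid for every rotation-invariant codeword law and every independent noise vector. Its converse half needs no lower bound on a pairwise error probability, only the fact that Voronoi cells are convex and do not overlap. Component 4 is replaced by a first-order expansion of a logarithm.

The complete proof is Sections 2–4. It treats both ensembles and any number of interferers at once, and it also covers networks that mix the two ensembles. It quotes one result.

**Berry–Esseen theorem** [9, §XVI.5]. *If $S$ is a sum of $n$ i.i.d. centered real random variables with variance $\sigma^2>0$ and third absolute moment $\beta<\infty$, then*
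$$\sup_x\bigl|\Pr[S\le x\sigma\sqrt n]-\Phi(x)\bigr|\le \frac{3\beta}{\sigma^3\sqrt n}.$$

Section 5 is not needed for Theorem 1. It determines the third-order term, which I have not seen for non-Gaussian noise.

Several ideas are borrowed. Comparing the volumes of the output ball and the noise ball is Shannon's sphere-packing argument [10]. That a rotation-invariant ensemble sees the noise only through its norm goes back at least to [2]. Proposition 3 has the form of the threshold bounds of Feinstein [11] and Verdú–Han [12]. Writing a shell codeword as a normalized Gaussian vector is standard, and is used in [1] and [6].

## 2. Two volume bounds

Let $n\ge2$. Let $\Theta$ be uniform on the unit sphere of $\mathbb R^n$ and independent of everything else. Write $\mathbb B(x,r)$ for the closed ball with center $x$ and radius $r$. Normalize Lebesgue measure so that $\operatorname{vol}\mathbb B(x,r)=r^n$.

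We use the fact that at least half the volume of a ball lies in its outer layer of relative thickness $1/n$.

**Lemma 2.** *Let $x\in\mathbb R^n$ and $r>0$, and let $S,S'$ be Borel sets. Suppose that for every unit vector $\theta$ with $x+r\theta\in S$, we have $x+\lambda r\theta\in S'$ for all $\lambda\in[1-\frac1n,1]$. Then*
$$\Pr[x+r\Theta\in S]\le 2r^{-n}\operatorname{vol}S'.$$

*Proof.* In polar coordinates about $x$,
$$\operatorname{vol}S'\ge\Pr[x+r\Theta\in S]\;r^n\bigl(1-(1-\tfrac1n)^n\bigr),$$
and $(1-\frac1n)^n\le e^{-1}<\frac12$. ∎

**Proposition 3.** *Let the $M$ codewords be i.i.d., with a rotation-invariant law that has no atom at $0$. Let $N$ be any random vector independent of the codebook and the message, and let $Y$ be the transmitted codeword plus $N$. Put*
$$T=|Y|/|N|,$$
*with $T=\infty$ if $N=0$. Then for every $t>0$, nearest-neighbor decoding satisfies*
$$\Pr[T\le t]-\frac2M\Bigl(t+\frac1n\Bigr)^n\;\le\;p_e(M)\;\le\;\Pr[T\le t]+2M\Bigl(\frac1t+\frac1n\Bigr)^n. \tag{1}$$

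*Proof of the upper bound.* Condition on the message, the transmitted codeword and $N$, and suppose that $T>t$. Put $r=|Y|$, which is almost surely positive. An error requires some other codeword $X'$ to satisfy $|X'-Y|\le|N|$, and hence $Y\in\mathbb B(X',r/t)$.

By rotation invariance of $X'$, the probability of this last event is unchanged if we replace $Y$ by $r\Theta$. Do so, and then condition on $X'$. Lemma 2 applies with
$$x=0,\qquad S=\mathbb B(X',r/t),\qquad S'=\mathbb B(X',r/t+r/n),$$
and bounds the probability by $2(\frac1t+\frac1n)^n$. A union bound over the other $M-1$ codewords finishes the proof.

*Proof of the lower bound.* It suffices to show that
$$\Pr[\text{correct decoding and }T\le t]\le\frac2M\Bigl(t+\frac1n\Bigr)^n. \tag{2}$$
Denote the codewords by $x_1,\dots,x_M$. They are almost surely distinct. Their Voronoi cells
$$D_m=\{y:|y-x_m|\le|y-x_k|\text{ for all }k\}$$
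are convex, satisfy $x_m\in D_m$, and overlap only in sets of volume zero.

Condition on $N=z$ and put $r=|z|$. We may assume $r>0$, since otherwise $T=\infty$. When message $m$ is sent, the event in (2) implies
$$x_m+z\in S_m:=D_m\cap\mathbb B(0,tr).$$
By rotation invariance of the codebook, the probability of this is unchanged if we replace $z$ by $r\Theta$. Do so, and then condition on the codebook.

Moving a point of $S_m$ toward $x_m$ by at most $r/n$ keeps it in $D_m$, by convexity, and increases its norm by at most $r/n$. So Lemma 2 applies with $x=x_m$, $S=S_m$ and $S'=D_m\cap\mathbb B(0,tr+r/n)$. Therefore
$$\frac1M\sum_{m}\Pr[x_m+r\Theta\in S_m]\le\frac{2}{Mr^n}\sum_m\operatorname{vol}\bigl(D_m\cap\mathbb B(0,tr+r/n)\bigr)=\frac2M\Bigl(t+\frac1n\Bigr)^n.$$
Averaging over the codebook and $N$ gives (2). ∎

## 3. The distribution of $T$

We return to the model of Section 1.1, to which Proposition 3 applies.

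**Lemma 4.** *Uniformly in $x\in\mathbb R$,*
$$\Pr\bigl[n\log T\le nC+x\sqrt{nV}\bigr]=\Phi(x)+O\Bigl(\frac{\log n}{\sqrt n}\Bigr).$$

*Proof.* Give the noise the index $0$, by putting $X_0=G_0=Z$ and $P_0=\kappa_0=1$. For $j\ge1$, take $G_j\sim\mathcal N(0,P_jI_n)$, with $G_0,\dots,G_K$ independent. We may realize $X_j=a_jG_j$, where $a_j=1$ if $\kappa_j=1$, and $a_j=\sqrt{nP_j}/|G_j|$ if $\kappa_j=0$. For $0\le i,j\le K$, put
$$\Delta_{ij}=\tfrac1n\langle G_i,G_j\rangle-P_i\mathbf 1\{i=j\},\qquad \eta=\max_{i,j}|\Delta_{ij}|.$$

Each $\Delta_{ij}$ is an average of $n$ i.i.d. centered variables. These have finite third absolute moment because $\mathbb EZ_1^6<\infty$. If their variance is zero, then $\Delta_{ij}=0$. Otherwise the Berry–Esseen theorem applies. Since $Q(\sqrt{\log n})\le n^{-1/2}$, there is a constant $c_0$ such that
$$\Pr[n\eta^2>c_0\log n]=O(n^{-1/2}). \tag{3}$$

*Linearization.* Suppose that $\eta\le\eta_0$, a sufficiently small constant. Then $a_j=1+O(\eta)$, so
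$$\tfrac1n|X_j|^2=P_j+\kappa_j\Delta_{jj},\qquad \tfrac1n\langle X_i,X_j\rangle=\Delta_{ij}+O(\eta^2)\quad(i\ne j).$$
Expanding the squared norms gives
$$\tfrac1n|N|^2=s+B+O(\eta^2),\qquad \tfrac1n|Y|^2=s+P+A+B+O(\eta^2), \tag{4}$$
where
$$A=\kappa_1\Delta_{11}+2\sum_{j\ne1}\Delta_{1j},\qquad B=\sum_{j\ne1}\kappa_j\Delta_{jj}+2\sum_{\substack{i<j\\ i,j\ne1}}\Delta_{ij}.$$
Both $A$ and $B$ are $O(\eta)$. Taking logarithms in (4), we obtain
$$\log T=C+L+O(\eta^2),\qquad L=\frac{A+B}{2(s+P)}-\frac B{2s}=\frac{sA-PB}{2s(s+P)}. \tag{5}$$

*Variance.* The variables $\Delta_{ij}$ with $i\le j$ are pairwise uncorrelated. Indeed, two different diagonal entries are independent. The product of any other two different entries changes sign under $G_k\mapsto-G_k$ for some $k\ge1$, and so has mean zero. Moreover,
$$n\operatorname{Var}\Delta_{00}=\xi-1,\qquad n\operatorname{Var}\Delta_{jj}=2P_j^2\ \ (j\ge1),\qquad n\operatorname{Var}\Delta_{ij}=P_iP_j\ \ (i\neq j).$$
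Thus $A$ and $B$ are uncorrelated, with $n\operatorname{Var}A=2\kappa_1P^2+4Ps$ and $n\operatorname{Var}B=v$.

It follows that $nL$ is a sum of $n$ i.i.d. centered variables with variance $V$ and finite third absolute moment. By (3) and (5), $n\log T=nC+nL+O(\log n)$ outside an event of probability $O(n^{-1/2})$. The lemma follows from the Berry–Esseen theorem for $nL$, because $\Phi$ is Lipschitz. ∎

## 4. Proof of Theorem 1

Put $\ell=nC-\sqrt{nV}Q^{-1}(\varepsilon)$, and define $t_\pm$ by $n\log t_\pm=\ell\pm c\log n$. At the point $-Q^{-1}(\varepsilon)$, the function $\Phi$ has value $\varepsilon$ and positive derivative. So for a large enough constant $c$ and all large $n$, Lemma 4 gives
$$\Pr[T\le t_-]\le\varepsilon-n^{-1/2},\qquad \Pr[T\le t_+]\ge\varepsilon+n^{-1/2}. \tag{6}$$

By the upper bound in (1) at $t_-$, we have $p_e(M)\le\varepsilon$ whenever $2M(\frac1{t_-}+\frac1n)^n\le n^{-1/2}$. By the lower bound at $t_+$, every $M$ with $p_e(M)\le\varepsilon$ satisfies $\frac2M(t_++\frac1n)^n\ge n^{-1/2}$. Hence
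$$\Bigl\lfloor\frac1{2\sqrt n}\Bigl(\frac1{t_-}+\frac1n\Bigr)^{-n}\Bigr\rfloor\;\le\;M^*(n,\varepsilon)\;\le\;2\sqrt n\,\Bigl(t_++\frac1n\Bigr)^n. \tag{7}$$
Since $t_\pm\to e^C>1$, the terms $1/n$ change the $n$th powers only by bounded factors. Both ends of (7) therefore have logarithm $\ell+O(\log n)$. ∎

## 5. Supplement: the third-order term

Theorem 1 is now proved. With two standard facts about the sphere, the same approach gives more.

**Theorem 5.** *Under the same hypotheses,*
$$\log M^*(n,\varepsilon)=nC-\sqrt{nV}\,Q^{-1}(\varepsilon)+\tfrac12\log n+O(1).$$

The two facts concern one coordinate $U$ of $\Theta$, for $n\ge5$.

- **(a)** $U$ has density $c_n(1-u^2)^{(n-3)/2}$ on $[-1,1]$, where $c_n=\Gamma(\frac n2)/\bigl(\sqrt\pi\,\Gamma(\frac{n-1}2)\bigr)\le\sqrt n$.
- **(b)** The total variation distance between the law of $\sqrt nU$ and $\mathcal N(0,1)$ is at most $8/(n-4)$ (Diaconis and Freedman [13]).

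*Proof.* **Step 1: removing the logarithm from Lemma 4.** We show that, uniformly for $x$ in any bounded set,
$$\Pr\bigl[n\log T\le nC+x\sqrt{nV}\bigr]=\Phi(x)+O(n^{-1/2}). \tag{8}$$
The event in (8) is $T^2\le1+\gamma+\tau$, where
$$\tau=(1+\gamma)\bigl(e^{2x\sqrt{V/n}}-1\bigr)=2(1+\gamma)x\sqrt{V/n}+O(1/n).$$

Let $U$ be the cosine of the angle between $X_1$ and $N$, using a fixed direction in place of $N$ if $N=0$. It has the law in (a). It is independent of the $\sigma$-field $\mathcal F$ generated by $|G_1|$ and $(G_j)_{j\ne1}$.

Define $\eta'$ like $\eta$, but omitting the entries $\Delta_{1j}=\Delta_{j1}$ with $j\ne1$. Then $\eta'$ is $\mathcal F$-measurable and $\mathbb E\eta'^2=O(1/n)$, so $\Pr[\eta'>\eta_0]=O(1/n)$. When $\eta'\le\eta_0$, the computation leading to (4) shows that $R=|X_1|/|N|$ satisfies
$$R^2=\gamma+\Lambda+O(\eta'^2),\qquad\Lambda=(\kappa_1\Delta_{11}-\gamma B)/s=O(\eta').$$
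Since $T^2=1+R^2+2RU$, the event in (8) then reads
$$2\sqrt\gamma\,U\le\frac{\sqrt\gamma}{R}\,(\gamma+\tau-R^2)=\tau-\Lambda+O(\eta'^2+1/n).$$
The threshold is $\mathcal F$-measurable, and $U$ has density at most $\sqrt n$. Conditioning on $\mathcal F$ therefore shows that the probability in (8) equals
$$\Pr[2\sqrt\gamma\,U+\Lambda\le\tau]+O(n^{-1/2}).$$

The variables $2\sqrt{\gamma n}\,U$ and $\sqrt n\Lambda$ are independent. By (b) and the Berry–Esseen theorem, each can be replaced by a centered normal variable at a cost of $O(n^{-1/2})$ in this probability. (If $\Lambda$ has variance zero, it needs no replacement.) The two variances add up to
$$4\gamma+(2\kappa_1P^2+\gamma^2v)/s^2=4(1+\gamma)^2V.$$
With the expansion of $\tau$, this proves (8).

**Step 2: the converse.** By (8), the inequalities (6) hold with $n\log t_\pm=\ell\pm c$ for a large constant $c$. The upper bound in (7) becomes $\log M^*\le\ell+\frac12\log n+O(1)$.

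**Step 3: achievability.** Take $t=t_-$ from Step 2, so that $t\to e^C>1$. When $T>t$, every point of $\mathbb B(Y,|N|)$ makes an angle of at most $\arcsin(1/T)$ with $Y$. Put $b=\sqrt{1-T^{-2}}$, which is bounded away from $0$. By (a), a given competing codeword falls in this ball with conditional probability at most
$$\int_b^1\frac ub\,c_n(1-u^2)^{(n-3)/2}\,du=\frac{c_nT^{1-n}}{b(n-1)}=O(n^{-1/2})\,T^{1-n}.$$
The union bound gives
$$p_e(M)\le\varepsilon-n^{-1/2}+O(Mn^{-1/2})\;\mathbb E\bigl[T^{1-n}\mathbf 1\{T>t\}\bigr].$$

For integers $0\le k<\sqrt n$, the event $k<n\log(T/t)\le k+1$ has probability $O(n^{-1/2})$ uniformly in $k$, by (8). On this event, $T^{1-n}\le t^{1-n}e^{-k/2}$. On the rest of $\{T>t\}$, we have $T^{1-n}\le t^{1-n}e^{-\sqrt n/2}$. Summing, the expectation is $O(n^{-1/2}t^{-n})$, and so
$$p_e(M)\le\varepsilon-n^{-1/2}+O(Mt^{-n}/n).$$
This is at most $\varepsilon$ for $M=\lfloor c'\sqrt n\,t^n\rfloor$ with a small constant $c'>0$. For this choice, $\log M=\ell+\frac12\log n+O(1)$. ∎
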